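\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\pcfd}{\mathrm{PCF}_{\oplus}}
\newcommand{\pcfc}{\mathrm{PCF}_{\oplus,\mathtt{sample}}}
\newcommand{\pcoh}{\mathbf{Pcoh}_!}
\newcommand{\cstabm}{\mathbf{Cstab}_m}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\call}[3]{#1\langle #2\rangle_{#3}\cdot}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\lett}{\mathtt{let}}
\newcommand{\sample}{\mathtt{sample}}

\title{Continuous Sampling is Exchangeable State:\\ Definability at All Higher Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
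\maketitle

\begin{abstract}
We determine which higher-order behaviours can be programmed in PCF with continuous sampling and full recursion. The \emph{weight} of a program lists the probabilities of its finite interactions with its arguments. We show that, at every type, the weights of programs are exactly the solutions of an explicit system of linear inequalities, a higher-order form of Hausdorff's moment conditions. At discrete types, it follows that the definable elements of probabilistic coherence spaces are exactly the limits of programs using fair coins. We also obtain a de Finetti theorem at all types: a program with local state whose calls can be reordered and discarded has the weight of a stateless program. Unlike in the classical case, this removal of state cannot always be done computably.
\end{abstract}

\section{Introduction}

A denotational model raises two questions: which programs does it identify, and which of its elements are programs? For higher-order languages with \emph{discrete} probabilities, the first question has two well-known answers. The games of Danos and Harmer~\cite{DH} are fully abstract for a probabilistic Idealized Algol, which has local state. The category $\pcoh$ of probabilistic coherence spaces~\cite{DE} is fully abstract for $\pcfd$, which has fair coins and no state~\cite{EPT}. For \emph{continuous} probabilities, Ehrhard, Pagani and Tasson introduced the category $\cstabm$ of measurable cones~\cite{cones}, and Crubill\'e proved that $\pcoh$ embeds in it as a full cartesian closed subcategory~\cite{Cru18}. A program of discrete type therefore denotes a power series, even if it draws real numbers internally.

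To our knowledge, the second question has no answer for the continuous language, even at these types. Programs using coins are described by probabilistic innocent strategies~\cite{TO14,CCPW}, where the evaluations of an argument are independent once a discrete choice has been made. A hidden real parameter destroys this description. Games with continuous distributions exist~\cite{PW}, but we know of no criterion that tells, from the observable probabilities alone, whether a behaviour is that of a program.

The same question arises in statistical programming. Many models are implemented with state, as urn schemes, and are expected to behave like stateless programs with a hidden parameter. For a procedure producing a sequence of values this is de Finetti's theorem, which Freer and Roy made computable~\cite{FR}. Staton et al.~\cite{BB} express the relevant property of a stateful module by two laws, commutativity and discardability. Representation theorems are known for arrays indexed by trees and by acyclic graphs~\cite{AP,JLSY}, and de Finetti's theorem has recently been interpreted in cones~\cite{Cru26}. In these results the shape of the data is fixed in advance. A higher-order program, by contrast, calls back its environment, chooses what to do from the answers, and may diverge.

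Here we answer the second question. We describe a program by its weight, a function on finite interaction trees, and we introduce a condition on weights called \emph{complete monotonicity}. Our contributions are the following.
\begin{itemize}
\item At every type, a weight is that of a program if and only if it is completely monotone (Theorem~\ref{th:def}).
\item At discrete types, the definable elements of $\cstabm$ form a compact convex set, which is the closure of the set of $\pcfd$ denotations (Theorem~\ref{th:closure}).
\item At every type, a commutative and discardable program with state has the weight of a program without state (Theorem~\ref{th:state}).
\item There is such a program, of type $(N\to N)\to N$, whose stateless versions all need a non-computable primitive or constant (Theorem~\ref{th:noncomp}).
\end{itemize}
Weights ignore null sets of the real numbers that a program \emph{receives}. At types where the environment supplies reals, our results are thus statements up to null sets. We do not address full abstraction at continuous types, which is listed as open in~\cite{Cru26}.

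\section{Coins, Urns and Real Samples: an Overview}\label{sect:overview}

We use the call-by-name language $\pcfc$ of~\cite{Cru18}. Its types are $\sigma::=N\mid R\mid\sigma\to\sigma$, and $G$ ranges over the ground types $N$ and $R$. A type is \emph{discrete} if it does not mention $R$. The terms are
\begin{align*}
M::={}& x\mid\lambda x^\sigma.M\mid M\,M\mid Y M\mid \underline a\mid f(M,\dots,M)\\
&\mid \mathtt{ifz}(M,M,M)\mid\lett(x,M,M)\mid M\oplus M\mid\sample .
\end{align*}
Here $a$ is an integer or a real, $\oplus$ is fair choice, and $\sample$ is uniform on $[0,1]$. The term $\lett(x,M,P)$ evaluates $M$ once and substitutes its value in $P$. Both $\lett$ and $\mathtt{ifz}$ may be used at either ground type. We write $\Omega$ for a diverging term.

The primitive $f$ ranges over a countable set of Borel functions, with arguments and result of ground types. We assume that this set contains the arithmetic operations, the comparisons, the inclusion of $\NN$ in $\RR$, and finitely many further functions specified in Section~\ref{sect:def}. The last assumption is used only to construct terms. The fragment without $R$, with successor and predecessor as primitives, is $\pcfd$.

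Let us look at three programs of type $(N\to N)\to N$. Each passes a random integer to an unknown function $F$, which may evaluate it many times. Let $\mathtt{coin}\,\theta$ return $0$ with probability $\theta$, and $1$ otherwise. The first program is
\[
\mathtt{beta}=\lambda F.\,\lett(\theta,\sample,F(\mathtt{coin}\,\theta)).
\]
If $F$ evaluates its argument $a+b$ times, it sees a given sequence of $a$ zeros and $b$ ones with probability
\begin{equation}\label{eq:beta}
\int_0^1\theta^a(1-\theta)^b\,d\theta=\frac{a!\,b!}{(a+b+1)!}.
\end{equation}
We will see that no term of $\pcfd$ has the same denotation.

The second program, $\mathtt{urn}$, uses state. It counts the zeros and ones produced so far, and its argument returns $0$ with probability $(a+1)/(a+b+2)$. This is P\'olya's urn, and it also satisfies~\eqref{eq:beta}. So its state can be traded for one real sample.

The third program, $\mathtt{once}$, passes an argument that returns $0$ the first time and diverges afterwards. It corresponds to a legitimate power series, namely the part of degree at most one of $F$, evaluated at $\underline0$. But it is not a stateless program. If $m_a$ is the probability of $a$ successful evaluations, a stateless program has $m_a=\mathbb E[\theta^a]$ for some random $\theta$, whence
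\[
m_0-2m_1+m_2=\mathbb E[(1-\theta)^2]\ge0 .
\]
For $\mathtt{once}$ this quantity is $-1$.

Inequalities of this kind are Hausdorff's conditions for a sequence of moments. At higher types, an argument may call $F$ again or receive functions of its own, and the rest of the program may depend both on the hidden parameter and on the answer of $F$. We now give the inequalities that account for all of this.

\section{Threads and Completely Monotone Weights}

\subsection{Head reduction}

A \emph{sort} $S=(\Gamma;G)$ is a finite list $\Gamma$ of typed variables, named by their positions, together with a ground type. A term of sort $S$ is a term $\Gamma\vdash M:G$. We identify a closed term $M$ of type $\sigma_1\to\dots\to\sigma_k\to G$ with $M\,x_1\cdots x_k$, of sort $(x_1,\dots,x_k;G)$.

Let $x\in\Gamma$ have type $\tau_1\to\dots\to\tau_k\to G_x$, with $k\geq 0$. If $\tau_j=\rho_1\to\dots\to\rho_l\to G'$, the \emph{$j$-th argument sort} of $x$ is
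\[
S_{x,j}=(\Gamma,y_1:\rho_1,\dots,y_l:\rho_l;\,G').
\]

As in~\cite{cones}, the terms of a sort form a standard Borel space, and one step of reduction is a Markov kernel. We reduce open terms too. A run either goes on forever or stops on a \emph{head normal form}. This is a numeral, or a \emph{call} $H=E[x\,P_1\cdots P_k]$, where $E$ is an evaluation context and $x\in\Gamma$ is fully applied. We write $\kappa_M$ for the sub-probability law of the head normal form of $M$; it is a kernel in $M$. For a call $H$ we put
\[
H_j=P_j\,y_1\cdots y_l\quad(\text{of sort }S_{x,j}),\qquad H[a]=E[\underline a]\quad(\text{of sort }S).
\]

\subsection{Threads and weights}

We observe ground values through countably many sets. A \emph{cell} of $N$ is a singleton. For $R$, we fix a Borel isomorphism $\RR\cong\{0,1\}^{\NN}$ carrying the standard Gaussian law to the law of fair bits~\cite[Theorem 17.41]{Kec}, and we give $\RR$ the compact topology transported from $\{0,1\}^{\NN}$. A cell of $R$ is a cylinder $I$; it splits into two cells $I0$ and $I1$. For a cell $J$, we write $\lambda_J$ for the Gaussian law conditioned on $J$, or for the Dirac law if $J$ is a cell of $N$.

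\begin{definition}[Threads]
The \emph{threads} of sort $S=(\Gamma;G)$ are generated by
\[
t::=I\ \mid\ \call xBJ t .
\]
Here $I$ is a cell of $G$, $x\in\Gamma$, $J$ is a cell of $G_x$, and $B$ is a finite multiset of pairs $(j,s)$ with $s$ a thread of sort $S_{x,j}$.
\end{definition}

The thread $I$ says that the program returns a value in $I$. The thread $\call xBJ t$ says that it calls $x$, that the evaluations of the arguments of this call go as listed in $B$, and that after an answer drawn from $\lambda_J$ it continues as $t$. At discrete types, threads are essentially the normal resource terms of~\cite{ER}, whose relation to plays is studied in~\cite{TO16}.

We regard $B$ as a monomial in commuting indeterminates $(j,s)$, and we omit $j$ when it is clear. By linearity, $\call xQJ e$ is then defined for every polynomial $Q$ and every finite linear combination $e$ of threads. If $\theta=(\theta_1,\dots,\theta_k)$, where $\theta_j$ is a function on the threads of sort $S_{x,j}$, then $Q(\theta)$ is the value of $Q$ when $(j,s)$ is replaced by $\theta_j(s)$.

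\begin{definition}[Weights]
The \emph{splitting relations} say that, at any one position in a thread, a returned real cell $I$ may be replaced by the sum of $I0$ and $I1$, and a real answer $J$ by the average of $J0$ and $J1$. A \emph{weight} of sort $S$ is a real function on the threads of sort $S$ whose linear extension respects these relations.
\end{definition}

There are no splitting relations at discrete sorts.

\begin{definition}[Weight of a term]
We define $p_M(t)$ by induction on $t$. The number $p_M(I)$ is the $\kappa_M$-measure of the numerals in $I$, and
\begin{equation}\label{eq:weight}
p_M(\call xBJ t)=\int_{H\text{ calls }x}B(p_{H_1},\dots,p_{H_k})\Big(\int p_{H[a]}(t)\,\lambda_J(da)\Big)\,\kappa_M(dH).
\end{equation}
\end{definition}

The same induction shows that $p_M(t)$ is measurable in $M$. The product $B(p_{H_1},\dots,p_{H_k})$ expresses the absence of state: once $H$ is fixed, each evaluation of an argument is an independent run. Observe that a deterministic reduction step does not change the weight.

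\subsection{Tests}

A test is an experiment in which the environment may act on the \emph{failure} of an argument. Failure includes divergence, which cannot be observed, so we express it by a subtraction.

\begin{definition}[Tests]\label{def:test}
The \emph{tests} of sort $S=(\Gamma;G)$ are linear combinations of threads, defined inductively. The combination $0$ is a test. Suppose we are given a finite set $V$ of pairwise disjoint cells of $G$ and, for each $x\in\Gamma$:
\begin{itemize}
\item a list $f_1,\dots,f_m$ with $m\geq0$, each $f_i$ being a test of one of the argument sorts of $x$, tagged with the number of that argument;
\item for each $U\subseteq\{1,\dots,m\}$, a cell $J^x_U$ of $G_x$ and a test $e^x_U$ of sort $S$.
\end{itemize}
Put $Q^x_U=\prod_{i\in U}f_i\,\prod_{i\notin U}(1-f_i)$. Then the following is a test:
\begin{equation}\label{eq:test}
e=\sum_{I\in V}I+\sum_{x\in\Gamma}\sum_U\call x{Q^x_U}{J^x_U}e^x_U .
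\end{equation}
\end{definition}

\begin{definition}
A weight $p$ is \emph{completely monotone} if $0\le p(e)\le1$ for every test $e$. We write $W_S$ for the set of completely monotone weights of sort $S$.
\end{definition}

There are countably many tests. Taking all the $e^x_U$ but one to be $0$ shows that each summand $\call x{Q^x_U}Je$ is a test. By induction, every thread is a test. Hence $W_S$ is a closed convex subset of a countable power of $[0,1]$, so it is compact and metrizable. It contains the weight $0$.

\begin{example}\label{ex:once}
Let $f$ be the thread that returns $0$. Then $\call F{(1-f)^2}nn$ is a test, where $n$ stands for the cell $\{n\}$. The program $\mathtt{once}$ gives it the value $-1$.
\end{example}

\begin{lemma}\label{lem:sound}
For every term $M$ of sort $S$, we have $p_M\in W_S$.
\end{lemma}
\begin{proof}
The splitting relations follow from~\eqref{eq:weight} by induction on the depth of the position. The base cases are the additivity of $\kappa_M$ and the identity $\lambda_J=\frac12(\lambda_{J0}+\lambda_{J1})$.

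We show by induction on $e$ that $p_M(e)\in[0,1]$ for all $M$. For $e$ as in~\eqref{eq:test}, $p_M(e)$ is the integral against $\kappa_M$ of a function of $H$. On a numeral, this function is $0$ or $1$. On a call to $x$, it is
\[
\sum_U Q^x_U(p_{H_1},\dots,p_{H_k})\int p_{H[a]}(e^x_U)\,\lambda_{J^x_U}(da).
\]
By induction, the inner integrals and the values of the $f_i$ lie in $[0,1]$. So the values of the $Q^x_U$ are non-negative, and they sum to $1$. The function thus takes its values in $[0,1]$.
\end{proof}

\subsection{A generalization of Hausdorff's theorem}

We are going to show that a completely monotone weight is a mixture of first moves, whose arguments and continuations are again completely monotone. For $x\in\Gamma$, let $\Theta_x=\prod_jW_{S_{x,j}}$. Let $C_x$ be the set of families $c=(c_J)_J$ of elements of $W_S$, indexed by the cells of $G_x$, such that $c_J=\frac12(c_{J0}+c_{J1})$ whenever $J$ is a real cell. Both spaces are compact and metrizable.

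\begin{definition}[Moves]
A \emph{move} of sort $S=(\Gamma;G)$ is a value $a$ of type $G$, or a triple $(x,\theta,c)$ with $x\in\Gamma$, $\theta\in\Theta_x$ and $c\in C_x$. A move $m$ has a weight $\widehat m$, given by
\[
\widehat a(I)=\begin{cases}1&\text{if }a\in I,\\0&\text{otherwise,}\end{cases}
\qquad
\widehat{(x,\theta,c)}(\call xBJ t)=B(\theta)\,c_J(t),
\]
and by $0$ on all other threads. For a sub-probability measure $\kappa$ on moves, we put $\beta(\kappa)(t)=\int\widehat m(t)\,\kappa(dm)$.
\end{definition}

We use Hausdorff's theorem in several variables~\cite{HS}. It says that a linear form on real polynomials in $X_1,\dots,X_q$ which is non-negative on all products $\prod_iX_i^{a_i}(1-X_i)^{b_i}$ is integration against a unique finite measure on $[0,1]^q$. By Kolmogorov's extension theorem, the same holds for countably many variables.

\begin{proposition}\label{prop:decomp}
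A weight $p$ of sort $S$ is completely monotone if and only if $p=\beta(\kappa)$ for some sub-probability measure $\kappa$ on moves of sort $S$.
\end{proposition}
\begin{proof}
The computation in Lemma~\ref{lem:sound} shows that $\widehat m\in W_S$ for every move $m$. Hence $\beta(\kappa)\in W_S$. Conversely, let $p\in W_S$. The function $I\mapsto p(I)$ is non-negative and additive on cells, so it extends to a measure $\mu_0$ on the values of type $G$. It remains to deal with the calls.

\smallskip\noindent\emph{Step 1: one measure for each way of continuing.}
Fix $x\in\Gamma$, a cell $J$ of $G_x$ and a test $e$ of sort $S$. Take an indeterminate $X_f$ for each tagged test $f$ of an argument sort of $x$. For a polynomial $Q$ in the $X_f$, let $L_{J,e}(Q)=p(\call xQJe)$, where $f$ is substituted for $X_f$. If $Q$ is a product of factors $X_f$ and $1-X_f$, then $\call xQJe$ is a test, so $L_{J,e}(Q)\geq0$. By Hausdorff's theorem, $L_{J,e}$ is integration against a finite measure $\mu_{J,e}$ on the cube of coordinates $X_f$.

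Let $Z$ be a rational linear combination of the $X_f$ which, after substitution, vanishes modulo the splitting relations. Then $L_{J,e}(Z^2)=0$, so $Z=0$ almost everywhere. There are countably many such $Z$. They include the splitting relations themselves and the expression of each test as a combination of threads. So almost every point of the cube is a tuple of weights, its coordinate $X_f$ being the value on $f$. These values lie in $[0,1]$. We may therefore regard $\mu_{J,e}$ as a measure on $\Theta_x$, and
\begin{equation}\label{eq:moments}
p(\call xQJe)=\int_{\Theta_x}Q(\theta)\,\mu_{J,e}(d\theta)\qquad\text{for every polynomial }Q .
\end{equation}
Polynomials are dense in the continuous functions on $\Theta_x$, so they determine signed measures. Hence $\mu_{J,e}$ respects all linear relations between tests $e$, including the splitting relations. For the same reason $\mu_{J,e}=\frac12(\mu_{J0,e}+\mu_{J1,e})$ when $J$ is a real cell.

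\smallskip\noindent\emph{Step 2: a common upper bound.}
Let $\mu_x$ be the least measure above the countably many measures $\mu_{J,e}$. We claim that
\begin{equation}\label{eq:mass}
\|\mu_0\|+\sum_{x\in\Gamma}\|\mu_x\|\le1,
\end{equation}
where $\|\cdot\|$ is the total mass. Fix $\varepsilon>0$, a variable $x$, and pairs $(J_i,e_i)$ for $1\le i\le d$. Write $\nu_i=\mu_{J_i,e_i}$ and $\nu=\nu_1\vee\dots\vee\nu_d$.

There is a Borel partition $(D_i)$ of $\Theta_x$ with $\|\nu\|=\sum_i\nu_i(D_i)$. Approximate its indicator functions in $L^1(\sum_i\nu_i)$ by continuous functions of finitely many coordinates $X_{g_1},\dots,X_{g_q}$, and project on the simplex. We get continuous maps $\varphi_i:[0,1]^q\to[0,1]$ with sum $1$ such that
\[
\sum_i\int\varphi_i\,d\nu_i>\|\nu\|-\varepsilon .
\]
This inequality persists when each $\varphi_i$ is replaced by its Bernstein polynomial of a large order $n$. Let $f_1,\dots,f_{nq}$ be the list in which each $g_l$ is repeated $n$ times, and define $Q_U$ from this list as in Definition~\ref{def:test}. The Bernstein polynomial of $\varphi_i$ is $\sum_U\varphi_i(z_U)Q_U$, where the $l$-th coordinate of $z_U$ is the proportion of the copies of $g_l$ that belong to $U$. Since $\sum_i\varphi_i(z_U)=1$, equation~\eqref{eq:moments} gives
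\[
\|\nu\|-\varepsilon<\sum_U\sum_i\varphi_i(z_U)\,p(\call x{Q_U}{J_i}e_i)\le\sum_U\max_i\,p(\call x{Q_U}{J_i}e_i).
\]
For each $U$, choose a pair $(J_i,e_i)$ attaining the maximum. Do this for every $x\in\Gamma$, and add a finite disjoint set $V$ of cells. These data form a single test~\eqref{eq:test}, on which $p$ is at most $1$. Letting $\varepsilon$ tend to $0$ and the finite families increase, we obtain~\eqref{eq:mass}.

\smallskip\noindent\emph{Step 3: the continuations.}
For a thread $t$, let $c_J(\theta)(t)$ be the Radon--Nikodym derivative of $\mu_{J,t}$ with respect to $\mu_x$. By the end of Step 1, for $\mu_x$-almost every $\theta$ the functions $c_J(\theta)$ are weights, and they satisfy the averaging condition in $J$. For each test $e$, the function $\theta\mapsto c_J(\theta)(e)$ is a derivative of $\mu_{J,e}$. Since $0\le\mu_{J,e}\le\mu_x$, it lies in $[0,1]$ almost everywhere. These are countably many conditions, so $c(\theta)\in C_x$ outside a null set. On that set we put $c(\theta)=0$.

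Let $\kappa$ be the sum of $\mu_0$ and of the images of the $\mu_x$ under $\theta\mapsto(x,\theta,c(\theta))$. It is a sub-probability by~\eqref{eq:mass}. We have $\beta(\kappa)(I)=p(I)$ and, by~\eqref{eq:moments},
\[
\beta(\kappa)(\call xBJt)=\int B(\theta)\,c_J(\theta)(t)\,\mu_x(d\theta)=\int B(\theta)\,\mu_{J,t}(d\theta)=p(\call xBJt).\qedhere
\]
\end{proof}

\section{Every Completely Monotone Weight is Definable}\label{sect:def}

Proposition~\ref{prop:decomp} suggests a program whose parameter is a weight. It draws a move, plays it, and calls itself on the weights of the arguments and of the continuation. We first check that this can be done measurably.

The sub-probability measures on moves of sort $S$ form a compact metrizable space. We use the weak topology on each compact summand of the space of moves, and pointwise convergence on integer values. The map $\beta$ from this space to $W_S$ is continuous, and it is onto by Proposition~\ref{prop:decomp}. A continuous surjection between compact metric spaces has a Borel section~\cite[Theorem I.4.2]{Par}. So there is a kernel $p\mapsto\kappa^p$ with $\beta(\kappa^p)=p$.

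Every probability kernel between standard Borel spaces is the law of a Borel function of its parameter and of a uniform variable~\cite[Lemma 3.22]{Kal}. Hence there is a Borel function $\mathtt{move}(p,u)$ which, for uniform $u$, has law $\kappa^p$, the missing mass being given to a symbol $\bot$.

For $c\in C_x$ and a value $a$ of type $G_x$, we define $c_a\in W_S$. If $a$ is an integer, $c_a=c_{\{a\}}$. If $a$ is real, $c_a$ is the limit of $c_J$ along the cells containing $a$, or $0$ if there is no limit. This is a Borel function of $(c,a)$. For each thread $t$, the numbers $c_J(t)$ form a bounded martingale. By martingale convergence,
\begin{equation}\label{eq:mart}
c_J(t)=\int c_a(t)\,\lambda_J(da).
\end{equation}

There are countably many sorts. We code the disjoint union of all the $W_S$, and that of all the spaces of moves and $\bot$, by Borel injections into $\RR$. Besides $\mathtt{move}$, the primitives announced in Section~\ref{sect:overview} are the following Borel functions, extended arbitrarily outside their domains:
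\begin{itemize}
\item $\mathtt{kind}(m)$, an integer telling whether $m$ is $\bot$, a value, or a call, and in the last case giving the type of the variable;
\item $\mathtt{val}(m)$, which is the value $m$ as a real number, and a left inverse $\mathtt{nat}$ of the inclusion of $\NN$ in $\RR$;
\item for $m=(x,\theta,c)$ of sort $(\Gamma;G)$: the position $\mathtt{var}(m)$ of $x$, the length $\mathtt{len}(m)$ of $\Gamma$, and the codes $\mathtt{arg}(m,j)$ of $\theta_j$ and $\mathtt{next}(m,a)$ of $c_a$.
\end{itemize}
They depend neither on the type nor on the weight to be defined.

Fix a type $\sigma$. The lists $\Gamma$ grow without bound during an interaction, but their variables only have subtypes of $\sigma$. As in the universality theorem of~\cite{HO}, we store them in tables $g_\tau:N\to\tau$, one for each subtype $\tau$. We say that $\vec g$ \emph{lists} $\Gamma$ if, whenever the $i$-th variable $x$ of $\Gamma$ has type $\tau$ and $K$ evaluates deterministically to $\underline i$, every full application $g_\tau\,K\,\vec P$ reduces deterministically to $x\,\vec P$.

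We define a term of result type $R$ by
\[
\mathtt{run}=Y\Big(\lambda r.\lambda w.\lambda\vec g.\ \lett\big(p,w,\lett(u,\sample,\lett(m,\mathtt{move}(p,u),D))\big)\Big).
\]
The term $D$ is a finite case analysis on $\mathtt{kind}(m)$. It is $\Omega$ if $m$ is $\bot$, and $\mathtt{val}(m)$ if $m$ is a value. If $m$ calls a variable of type $\tau=\tau_1\to\dots\to\tau_k\to G$, it is
\[
\lett\big(z,\ g_\tau\,\mathtt{var}(m)\,P_1\cdots P_k,\ r\ \mathtt{next}(m,z)\ \vec g\,\big),
\qquad
P_j=\lambda\vec y.\ \big\lfloor r\ \mathtt{arg}(m,j)\ \vec g[\vec y]\big\rfloor .
\]
Here $\lfloor M\rfloor$ is $M$ or $\mathtt{nat}(M)$, according to the ground type required. The tables $\vec g[\vec y]$ send the position $\mathtt{len}(m)+i$ to $y_i$, in the table of the type of $y_i$, and agree with $\vec g$ elsewhere. They are written with $\mathtt{ifz}$, after $\eta$-expansion.

\begin{lemma}\label{lem:run}
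Let $S=(\Gamma;G)$ be a sort whose variables have subtypes of $\sigma$, and let $\vec g$ list $\Gamma$. Let $w$ evaluate deterministically to the code of $p\in W_S$. Then the term $M=\lfloor\mathtt{run}\ w\ \vec g\rfloor$ of sort $S$ has weight $p$.
\end{lemma}
\begin{proof}
We prove $p_M(t)=p(t)$ by induction on $t$, for all $S$, $\vec g$, $w$ and $p$ at once. The run of $M$ draws $m$ with law $\kappa^p$. It diverges if $m$ is $\bot$, and it returns $m$ if $m$ is a value. This settles the case $t=I$.

If $m=(x,\theta,c)$, the run stops on a call $H$ to $x$. The term $H_j$ reduces deterministically to a term of the form in the statement, for the weight $\theta_j$. The same holds for $H[a]$ and the weight $c_a$. By~\eqref{eq:weight}, the induction hypothesis and~\eqref{eq:mart},
\[
p_M(\call xBJt)=\int_{m=(x,\theta,c)}B(\theta)\,c_J(t)\,\kappa^p(dm)=\beta(\kappa^p)(\call xBJt)=p(\call xBJt).\qedhere
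\]
\end{proof}

We apply this lemma with tables listing the parameters of $\sigma$, and abstract over these parameters. Together with Lemma~\ref{lem:sound}, it gives our main result.

\begin{theorem}\label{th:def}
At every type $\sigma$, the weights of the closed terms of $\pcfc$ are exactly the completely monotone weights. Moreover, there is one closed term $U_\sigma:R\to\sigma$ such that each of them is the weight of $U_\sigma\,\underline a$ for some real $a$.
\end{theorem}

\section{$\pcfc$ is the Completion of $\pcfd$}

In this section all sorts are discrete, but terms may use real numbers internally. We write $\sem M$ for the denotation in $\cstabm$. We use the following facts from~\cite{cones}: the denotation is measurable in the real numerals of a term, it is the expected denotation after one reduction step, and $Y$ is interpreted as the supremum of the Kleene iterates.

We also use the main theorem of~\cite{Cru18}: discrete types denote their probabilistic coherence spaces, and the morphisms between them are power series. The web of $\tau_1\to\dots\to\tau_k\to N$ consists of the tuples $(\mu_1,\dots,\mu_k,n)$, where $n\in\NN$ and $\mu_j$ is a finite multiset over the web of $\tau_j$. Thus, if $\xi$ assigns cliques to the variables of $\Gamma$,
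\[
\sem M(\xi)_v=\sum_\alpha\sem M_{\alpha,v}\,\xi^\alpha\qquad(v\in\NN),
\]
with unique non-negative coefficients. Here $\alpha$ ranges over the finite multisets of pairs $(x,b)$, with $b$ in the web of the type of $x$.

\subsection{From weights to power series}

\begin{lemma}\label{lem:adeq}
For all $M$ and $\xi$, we have $\sem M(\xi)=\int\sem H(\xi)\,\kappa_M(dH)$.
\end{lemma}
\begin{proof}
The denotation of $M$ is the expected denotation after any number of steps, which gives $\geq$. For the converse, let $M^j$ be $M$ with every $Y$ replaced by $Y^j$. The term $Y^{i+1}P$ reduces to $P\,(Y^iP)$, and $Y^0P$ is stuck and denotes $0$. By Scott-continuity, $\sem M=\sup_j\sem{M^j}$.

Every run of $M^j$ is finite, by the usual reducibility argument for simple types. By dominated convergence, $\sem{M^j}(\xi)$ is the expected denotation of the last term of the run. Erasing the counters turns this run into an initial part of the run of $M$ with the same random draws, and it can only increase denotations. The last term either has $Y^0$ in evaluation position, and then denotes $0$, or erases to the head normal form of $M$. This gives $\leq$.
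\end{proof}

\begin{proposition}\label{prop:taylor}
For each discrete sort and each index $(\alpha,v)$, one can compute a finite combination $T_{\alpha,v}$ of threads, with coefficients in $\NN$, such that $\sem M_{\alpha,v}=p_M(T_{\alpha,v})$ for every term $M$.
\end{proposition}
\begin{proof}
A coefficient of a power series is a limit of iterated difference quotients, so $\sem H_{\alpha,v}$ is measurable in $H$. By Lemma~\ref{lem:adeq}, Tonelli's theorem and the uniqueness of coefficients,
\[
\sem M_{\alpha,v}=\int\sem H_{\alpha,v}\,\kappa_M(dH).
\]
For a call $H=E[x\,P_1\cdots P_k]$, evaluation contexts being linear,
\[
\sem H(\xi)_v=\sum_{(\vec\mu,n)}(\xi_x)_{(\vec\mu,n)}\prod_j\big(\sem{P_j}(\xi)\big)^{\mu_j}\ \sem{H[n]}(\xi)_v .
\]
Thus only numerals contribute when $\alpha$ is empty, and we take for $T_{\alpha,v}$ the thread returning $v$.

Otherwise only calls contribute. Given $\vec\mu$, list the elements of the $\mu_j$, with repetitions, as $b_1,\dots,b_q$, where $b_i$ comes from $\mu_{j_i}$. By currying, a pair $(\alpha',b_i)$ is an index of sort $S_{x,j_i}$. Comparing coefficients gives
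\begin{equation}\label{eq:coef}
\sem H_{\alpha,v}=\sum\ \prod_{i=1}^q\sem{H_{j_i}}_{\alpha_i,b_i}\ \sem{H[n]}_{\alpha_0,v}.
\end{equation}
The sum ranges over the $(\vec\mu,n)$ and the tuples $(\alpha_0,\dots,\alpha_q)$ with $\alpha=[(x,(\vec\mu,n))]+\alpha_0+\dots+\alpha_q$. It is finite.

Let the size of an index be its number of occurrences of integers, at all depths. All the indices on the right of~\eqref{eq:coef} are smaller than $(\alpha,v)$. By induction on the size and by~\eqref{eq:weight}, we can take
\[
T_{\alpha,v}=\sum_{x\in\Gamma}\sum\ \call x{\textstyle\prod_iT_{\alpha_i,b_i}}n\,T_{\alpha_0,v}.\qedhere
\]
\end{proof}

We write $\Phi(p)$ for the family of the numbers $p(T_{\alpha,v})$. The map $\Phi$ is linear and continuous for pointwise convergence, and $\sem M=\Phi(p_M)$.

\begin{example}\label{ex:coef}
At type $(N\to N)\to N$, let $\mu$ be a multiset of integers and $\alpha=[(F,(\mu,n))]$. Then $T_{\alpha,v}$ is the single thread $\call F\mu nv$. So the power series of $\mathtt{once}$ is not definable, by Example~\ref{ex:once}.

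Suppose now that a term $M$ of $\pcfd$ had the denotation of $\mathtt{beta}$. The measure $\kappa_M$ has countable support. Weight each call $H$ by $p_{H[0]}(0)$, and take the image of the resulting measure under $H\mapsto p_{H_1}(0)$. We obtain a countably supported measure on $[0,1]$ whose moments are $1/(a+1)$. These are the moments of Lebesgue measure, which is a contradiction.
\end{example}

\subsection{Approximation by fair coins}

\begin{lemma}\label{lem:finite}
Let $T$ be a finite set of threads of a discrete sort $S$. The set $W_S|_T\subseteq\RR^T$ of restrictions to $T$ is semialgebraic, and a defining formula can be computed from $T$. The weights of $\pcfd$ terms are dense in it.
\end{lemma}
\begin{proof}
We use induction on the largest size of a thread in $T$. Let $K\subseteq\RR^T$ consist of $0$ and of the vectors $\widehat m|_T$, for all moves $m$. Values contribute finitely many vectors. For $m=(x,\theta,c)$, the vector $\widehat m|_T$ is a polynomial function of restrictions of the $\theta_j$, and of finitely many $c_n$, to finite sets of smaller threads. These restrictions vary independently. So $K$ is compact and, by induction, effectively semialgebraic.

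By Proposition~\ref{prop:decomp}, $W_S|_T$ is the set of barycentres of probability measures on $K$. In finite dimension this is the convex hull of $K$. Carath\'eodory's theorem turns this description into a first-order formula over the reals, and quantifiers can be eliminated.

For density, $0$ is the weight of $\Omega$, and values give the weights of numerals. For $m=(x,\theta,c)$, choose by induction terms $M_j$ and $M'_n$ approximating the above restrictions. Then $\widehat m|_T$ is approximated by the weight of
\[
\lett\big(z,\ x\,(\lambda\vec y.M_1)\cdots(\lambda\vec y.M_k),\ D\big),
\]
where $D$ runs $M'_n$ if $z=n$ and $n$ is an answer occurring in $T$, and diverges otherwise. Convex combinations with dyadic coefficients are obtained with $\oplus$.
\end{proof}

\begin{theorem}\label{th:closure}
Let $\sigma$ be a discrete type and $d\in\sem\sigma$. The following are equivalent:
\begin{enumerate}
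\item $d$ is the denotation of a closed term of $\pcfc$;
\item $d=\Phi(p)$ for a completely monotone weight $p$;
\item $d$ is a coefficientwise limit of denotations of closed terms of $\pcfd$.
\end{enumerate}
These elements form a compact convex set. In particular, the supremum of a non-decreasing sequence of definable elements is definable.
\end{theorem}
\begin{proof}
Theorem~\ref{th:def} and Proposition~\ref{prop:taylor} give the equivalence of 1 and 2. The set $\Phi(W_S)$ is compact and convex, and it contains the denotations of $\pcfd$ terms, so 3 implies 2. By Lemma~\ref{lem:finite}, the weights of these terms are dense in $W_S$. As $\Phi$ is continuous, 2 implies 3. Finally, suprema of sequences are computed coefficientwise.
\end{proof}

\begin{corollary}
Given a discrete type, finitely many points of its web and a rational number for each, it is decidable whether some closed term of $\pcfc$ has these coefficients.
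\end{corollary}
\begin{proof}
By Proposition~\ref{prop:taylor} and Lemma~\ref{lem:finite}, this is a first-order sentence over the reals that can be computed from the data. Such sentences are decidable, by Tarski's theorem.
\end{proof}

\section{Removing State}

\subsection{A de Finetti theorem at all types}

We return to arbitrary sorts. For a program with state, the order in which arguments are evaluated matters. A \emph{play} is defined like a thread, except that each multiset $B$ is replaced by a list. Forgetting the order maps a play $s$ to a thread $|s|$.

\begin{definition}[Opponents]
An \emph{opponent} $O$ of sort $S=(\Gamma;G)$ consists of a partition of $G$ into cells and, for each $x\in\Gamma$:
\begin{itemize}
\item a finite list $O_1,\dots,O_m$ of opponents, each for one of the arguments of $x$;
\item for each tuple $\vec s\in\prod_i\Out(O_i)$, a cell $J_{\vec s}$ of $G_x$ and an opponent $O_{\vec s}$ of sort $S$.
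\end{itemize}
Its set of \emph{outcomes} $\Out(O)$ consists of the cells of the partition and of the plays $\call x{\vec s}{J_{\vec s}}s'$ with $s'\in\Out(O_{\vec s})$. Opponents are built, with finite height, from one \emph{idle} opponent for each sort. The idle opponent has a fixed partition, evaluates no argument, answers with a fixed cell of each ground type, and stays idle.
\end{definition}

\begin{definition}[Processes]
A \emph{process} is a function $q$ from the plays of a sort to $[0,1]$ that respects the splitting relations and satisfies $\sum_{s\in\Out(O)}q(s)\le1$ for every opponent $O$.
\end{definition}

A program with local variables of ground type defines a process. The number $q(s)$ is the probability that it follows $s$ when the environment does, and distinct outcomes of an opponent are disjoint events. At discrete types, this is the strategy of~\cite{DH} restricted to the complete plays in which the environment always addresses the latest pending call.

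The next definition gives the two laws of~\cite{BB} at higher types.

\begin{definition}
A process $q$ is \emph{commutative} if $q(s)$ depends only on $|s|$. It then defines a weight $p$, with $p(|s|)=q(s)$. It is moreover \emph{discardable} if the following holds for every thread $t$, every call occurring in $t$, and every opponent $O$ for an argument of that call:
\begin{equation}\label{eq:discard}
\sum_{s\in\Out(O)}p(t+|s|)=p(t).
\end{equation}
Here $t+|s|$ is $t$ with $|s|$ added to the multiset of that call.
\end{definition}

So evaluating an argument once more, and ignoring what happens, changes nothing. The program $\mathtt{urn}$ satisfies both laws, while $\mathtt{once}$ is only commutative.

\begin{theorem}\label{th:state}
At every type, the weight of a commutative and discardable process is the weight of a closed term of $\pcfc$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:def}, it suffices to show that this weight $p$ is completely monotone. A \emph{context} $K$ is a thread with one hole, which stands for the whole thread, a continuation, or an element of a multiset. We prove the following by induction on a test $e$ of any sort. There are an opponent $O$ and a set $A\subseteq\Out(O)$ such that, for every context $K$ of the sort of $p$ whose hole has the sort of $e$,
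\begin{equation}\label{eq:claim}
p(K[e])=\sum_{s\in A}p(K[\,|s|\,]).
\end{equation}
With the empty context, this gives $0\le p(e)\le1$, as required.

For $e=0$, take the idle opponent and $A=\emptyset$. Now let $e$ be as in~\eqref{eq:test}, and fix $x$. Let $(O_i,A_i)$ and $(O_U,A_U)$ be given by induction for the tests $f_i$ and $e^x_U$. Under $p$ and in any context, a factor $f_i$ may be replaced by the sum over $A_i$. By~\eqref{eq:discard}, a factor $1$ in a multiset may be replaced by the sum over $\Out(O_i)$. So a factor $1-f_i$ may be replaced by the sum over $\Out(O_i)\setminus A_i$.

We make these replacements one at a time in $p(K[\call x{Q^x_U}{J^x_U}e^x_U])$, and then we replace $e^x_U$. Each step rewrites the terms of a convergent series. The result is an iterated sum of non-negative terms, so it equals
\[
\sum_{\vec s}\ \sum_{s'\in A_U}p\big(K[\,|\call x{\vec s}{J^x_U}s'|\,]\big),
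\]
where $\vec s$ ranges over the tuples in $\prod_i\Out(O_i)$ such that $\{i\mid s_i\in A_i\}=U$.

Define $O$ as follows. Its partition contains the cells of $V$. On a call to $x$, it runs $O_1,\dots,O_m$, computes $U=\{i\mid s_i\in A_i\}$, answers $J^x_U$, and continues as $O_U$. Let $A$ consist of $V$ and of the plays in the above sums, for all $x$ and $U$. These are distinct outcomes of $O$, and~\eqref{eq:claim} follows.
\end{proof}

In the games of~\cite{DH}, the environment may also re-enter an argument of an older call. Such a complete play still determines a thread, by attaching each evaluation of an argument to the call it belongs to. A stateless term gives the play the weight of that thread. So if the commutativity of a strategy extends to these plays, the term of Theorem~\ref{th:state} agrees with it on all complete plays.

\subsection{State cannot be removed computably}

Freer and Roy~\cite{FR} showed that the hidden parameter of a computable exchangeable sequence can be sampled computably. Ackerman et al.~\cite{AAFRR} found an obstruction for exchangeable arrays. We now show that, with higher-order calls, an obstruction appears already for one sequence of bits with a uniform parameter.

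Call a term \emph{digital} if it is built from the constructs of $\pcfd$, from $\sample$ and $\lett$, and from the primitive $\mathtt{bit}(u,n)$ giving the $n$-th binary digit of a real $u$. Real numerals and other tests on reals are excluded. Such a term may share its samples freely and compute with their digits. It can be executed with fair coins, by drawing digits on demand.

\begin{theorem}\label{th:noncomp}
There is a program of type $(N\to N)\to N$, using fair coins and two local counters, whose process is commutative and discardable, and whose weight $p$ is not that of any digital term. No digital term has the denotation $\Phi(p)$ either.
\end{theorem}
\begin{proof}
Let $I_i=[2^{-i-1},2^{-i})$ for $i\in\NN$. We define functions $h_0,h_1$ on these intervals. Suppose that the $i$-th Turing machine halts after exactly $l$ steps, with output $0$ or $1$. Cut $I_i$ into $2^{l+1}$ equal intervals, and let $h_0$ be alternately $1$ and $0$ on them. On $I_i$, put $h_1=h_0$ if the output is $0$, and $h_1=1-h_0$ if it is $1$. For all other $i$, put $h_0=h_1=\frac12$ on $I_i$. Finally, let $h_n=h_1$ for $n\geq2$.

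If the machine has not halted within $l$ steps, then for every polynomial $Q$,
\[
\Big|\int_{I_i}Q\,h_n-\frac12\int_{I_i}Q\Big|\le2^{-l}\sup_{[0,1]}|Q'| .
\]
Hence the numbers $\gamma_n(a,b)=\int_0^1y^a(1-y)^bh_n(y)\,dy$ are computable, uniformly in $n,a,b$.

Our program first behaves as $\mathtt{urn}$. When $F$ answers $n$, after seeing $a$ zeros and $b$ ones, it returns $0$ with probability $\gamma_n(a,b)\,(a+b+1)!/(a!\,b!)$, and $1$ otherwise. This probability is a computable real, so the choice can be made with fair coins, with almost sure termination. By~\eqref{eq:beta}, a play with $a$ zeros, $b$ ones, answer $n$ and result $0$ has probability $\gamma_n(a,b)$. With result $1$, the same formula holds with $1-h_n$ for $h_n$. The process is therefore commutative. It is discardable because $y+(1-y)=1$.

Suppose that $M$ is digital and $\sem M=\Phi(p)$; this holds in particular if $p_M=p$. By Example~\ref{ex:coef}, $p_M$ and $p$ agree on the threads $\call F\mu nv$. Taking $\mu$ with zero or one element, and summing over the values $0$ and $1$, we see three things. The head normal form $H$ of $M$ is almost surely a call. Its argument $H_1$ almost surely returns $0$ or $1$ without making any call. The same is true of $H[0]$ and $H[1]$.

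Put $\theta=p_{H_1}(0)$ and $c_n=p_{H[n]}(0)$. Under $\kappa_M$ we have $\mathbb E[\theta^a]=1/(a+1)$ and $\mathbb E[\theta^ac_n]=\gamma_n(a,0)$ for all $a$. So $\theta$ is uniform, and $\mathbb E[c_n\mid\theta]=h_n(\theta)$.

Now consider the following algorithm. It reduces $M$ to $H$, runs $H_1$ a number $a$ of times, and then runs \emph{both} $H[0]$ and $H[1]$. All runs share the samples stored in $H$ and make their other draws afresh. The algorithm uses only fair coins and stops almost surely, so the probability of each of its results is computable. In particular, the probability $\mathbb E[\theta^ac_0c_1]$ that all the runs return $0$ is computable, uniformly in $a$.

These are the moments of the measure $\nu(D)=\mathbb E[c_0c_1\mathbf 1_{\theta\in D}]$, which is bounded by Lebesgue measure. Approximating the indicator of $I_i$ in $L^1$ by rational polynomials, we can compute $\nu(I_i)$, uniformly in $i$.

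If the $i$-th machine outputs $0$ or $1$, then $h_n$ takes only the values $0$ and $1$ on $I_i$. Since $0\le c_n\le1$, this forces $c_n=h_n(\theta)$ almost surely on the event $\theta\in I_i$. So $\nu(I_i)$ is half the length of $I_i$ if the output is $0$, and $\nu(I_i)=0$ if it is $1$. Computing $\nu(I_i)$ to within an eighth of that length yields a recursive set separating the machines that output $0$ from those that output $1$. No such set exists.
\end{proof}

\section{Conclusion}

Bernstein's theorem on absolutely monotone functions identifies the \emph{elements} of the cone model at discrete types~\cite{Cru18}. Hausdorff's theorem on completely monotone sequences, extended here to all types, identifies the \emph{programs}. It also locates continuous sampling between the two discrete languages of the introduction. It adds to fair coins exactly their limits, and it can replace any state that is commutative and discardable, though not always computably.

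Weights do not record what a program does on a null set of real inputs. They therefore cannot distinguish a random function on the reals that memoizes its results from one that does not. A description of programs that is exact on every real input would need a further condition, and we leave it open.

\end{document}
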